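\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Tau}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\let\hat\widehat

\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\title{Why does monotonicity determine the sign of the bias\\ in multi-armed bandits?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sample means in stochastic multi-armed bandits (MAB) are generally biased. Shin, Ramdas and
Rinaldo (2019) showed by a martingale argument that one monotonicity condition fixes the sign
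of this bias under adaptive \emph{sampling}, \emph{stopping} and \emph{choosing}. In this
paper, we give a short and elementary proof of their theorem. The main message is that, on
average, a monotone strategy reweights the reward distribution by a monotone function, and
such a reweighting moves the mean in a known direction. The proof needs only Tonelli's theorem
and a comparison of this function with a constant. It treats bounded and unbounded arms
together and assumes no integrability beyond finite means. It also yields a likelihood ratio
ordering of the expected empirical distribution and identifies when the bias is zero.
\end{abstract}

\section{Introduction}

The average of a fixed number of i.i.d.\ observations is unbiased because every observation
receives a weight that is set in advance. Whatever value the observation takes, it counts for
the same amount.

This fails in a stochastic MAB experiment \citep{robbins1952}. There the data decide which arm
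is pulled next (\emph{adaptive sampling}), when the experiment ends (\emph{adaptive stopping})
and which arm $\kappa$ is reported (\emph{adaptive choosing}). If arm $k$ is pulled $N_k$
times, each of its observations enters the reported mean with weight $\one(\kappa=k)/N_k$, and
this weight depends on the observation itself. \citet[Theorem~7]{shin2019a} proved that the
bias is nonnegative if the weight increases with each reward of arm $k$, and nonpositive if it
decreases.

We prove this theorem by adding up the weights before looking at the rewards. Let $w_k(x)$ be
the expected weight of the $i$-th observation of arm $k$ when its value is $x$, summed over
$i$. If the arm has distribution $P_k$ and mean $\mu_k$, its contribution to the bias is
\[
\int (x-\mu_k)\,w_k(x)\dd P_k(x).
\]
The function $w_k$ inherits the monotonicity of the strategy. A constant $w_k$ would make the
integral zero. An increasing $w_k$ puts less weight where $x-\mu_k$ is negative and more where
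it is positive, so the integral is nonnegative. Appendix~\ref{app:main} carries this out in
full in about half a page.

\paragraph{Related work and our contributions.}
We go through the earlier results in roughly chronological order.

For one arm, \citet{starr1968} found the sign of the bias at a boundary-crossing time. Writing
a stopped sum as $\sum_i X_i\one(i\le N)$, and using that $\{i\le N\}$ is settled before $X_i$
is seen, is the classical route to Wald's identity. As we recall it, the term-by-term use of
this expansion for stopped \emph{means} goes back to Starr and Woodroofe and to
\citet{robbins1970}. Our last step is the familiar single-crossing proof of Chebyshev's
inequality for similarly ordered functions \citep[see][]{hardy1952}. We claim neither device
as new.

For several arms, \citet{xu2013} explained informally why adaptive sampling causes a negative
bias. \citet{bowden2017} gave a formula for the bias, and \citet{nie2018} gave sufficient
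conditions for it to be negative at a fixed arm and time. Recently, \citet{wang2026} found its
leading term for stable index algorithms.

The closest work is \citet{shin2019a}, from which we take the model, the monotonicity
condition and the observation that the decision to read a reward does not depend on that
reward. Their proof has four stages. It derives a conditional inequality for each round by
exchanging a reward with an independent copy, builds a supermartingale from these
inequalities, applies optional stopping, and passes to the limit by dominated convergence. The
last stage is argued separately for $\E N_k<\infty$, for bounded arms, and for arms with a
moment of order $p>2$, where it uses a risk bound from \citet{shin2019b}.

\citet[Theorem~2]{shin2020} extended the result to arbitrary conditioning events and to a
stochastic ordering of the expected empirical distribution. They state its consequence for
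means under an integrability assumption, which can be avoided by integrating their tail bounds
if infinite expectations are allowed. We recall their proof as an adaptation of the 2019
argument to indicator functions, but we have not rechecked it, and our detailed comparison is
with the 2019 proof.

Our contribution is the reduction of the whole experiment to the one deterministic function
$w_k$. The resulting proof of Theorem~\ref{thm:main} uses no martingale, independent copy or
optional stopping, and it does not split into cases according to moment assumptions. A single
chain of inequalities gives both the existence of the bias and its sign. As a by-product,
stochastic ordering improves to likelihood ratio ordering (Corollary~\ref{cor:lr}).

Section~\ref{sec:model} sets up the model and defines $w_k$. Section~\ref{sec:sign} states the
results, Section~\ref{sec:calc} works out two further examples, and Section~\ref{sec:summary}
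concludes. The proofs are in the Appendix.

\section{The stochastic MAB framework}\label{sec:model}

The arms are distributions $P_1,\dots,P_K$ with finite means $\mu_1,\dots,\mu_K$. Rewards of
arm $k$ lie in a Borel set $\X_k\subseteq\mathbb{R}$, for instance $\mathbb{R}$ or $\{0,1\}$,
and the rules below need only be defined for such rewards. The words ``increasing'' and
``decreasing'' are meant in the weak sense.

\subsection{Sampling, stopping and choosing}

All external randomness is carried by seeds $W_{-1},W_0,W_1,\dots$. The history at time $t$ is
$(W_{-1},W_0,Y_1,W_1,\dots,Y_t,W_t)$, and it generates the $\sigma$-field $\F_t$. A data
collecting strategy consists of three measurable rules.
\begin{itemize}
\item The arm $A_t\in[K]:=\{1,\dots,K\}$ is a function of the history at time $t-1$, and $Y_t$
is a fresh draw from $P_{A_t}$. We write $N_k(t)$ for the number of pulls of arm $k$ up to time
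$t$, and $\hat\mu_k(t)$ for the average of their rewards.
\item The experiment ends at an $\{\F_t\}$-stopping time $\Tau$. Thus the decision to stop at
time $t$ is a function of the history at time $t$.
\item The reported arm $\kappa\in[K]$ is a function of the collected data and the seeds.
\end{itemize}
We allow $\Tau=\infty$, in which case $N_k(\Tau)$ and $\hat\mu_k(\Tau)$ are defined as limits.
On $\{N_k(\Tau)=\infty\}$ the strong law gives $\hat\mu_k(\Tau)=\mu_k$ almost surely, and we
put $1/\infty=0$. A run that never stops may also report no arm. Its error
$\hat\mu_\kappa(\Tau)-\mu_\kappa$ then counts as zero.

\subsection{The table of rewards and the weight of an entry}

We use the standard tabular construction \citep[Section~4.6]{lattimore2020}. Draw
$X^*_{i,k}\sim P_k$ for all $i\ge1$ and $k\in[K]$, independently of each other and of the
seeds, and let the $i$-th pull of arm $k$ read the entry $X^*_{i,k}$. Every outcome of the
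experiment is then a function of the collection $\D^*_\infty$ of all entries and seeds.

The \emph{weight} of the entry $X^*_{i,k}$ is
\[
H_{i,k}:=\one\bigl(i\le N_k(\Tau)\bigr)\,\frac{\one(\kappa=k)}{N_k(\Tau)},
\]
read as zero when $i>N_k(\Tau)$. Clearly $\sum_i H_{i,k}\le1$. Provided $N_k(\Tau)\ge1$, the
definition of the sample mean gives
\begin{equation}\label{eq:error}
\one(\kappa=k)\bigl(\hat\mu_k(\Tau)-\mu_k\bigr)=\sum_{i\ge1}H_{i,k}\,(X^*_{i,k}-\mu_k).
\end{equation}
Only finitely many terms are nonzero, and both sides vanish when $N_k(\Tau)=\infty$.

For $x\in\X_k$, let $H_{i,k}(x)$ be the weight obtained by overwriting $X^*_{i,k}$ with $x$ and
keeping the rest of $\D^*_\infty$. The \emph{weight function} of arm $k$ is
\begin{equation}\label{eq:w}
w_k(x):=\sum_{i\ge1}\E\,H_{i,k}(x)\in[0,\infty].
\end{equation}

\section{The sign of the bias under monotone strategies}\label{sec:sign}

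\subsection{Examples of weight functions under choosing and stopping}

Two examples of positive bias from \citet{shin2019a} show what $w_k$ looks like.

\begin{example}
Pull each of $K$ arms once and report the largest observation. If the arms share a continuous
distribution function $F$, a reward $x$ is reported with probability $F(x)^{K-1}$. Hence
$w_k(x)=F(x)^{K-1}$, which is increasing.
\end{example}

\begin{example}
Pull a single Bernoulli arm with mean $p\in(0,1)$ until the first success. The $i$-th entry is
read with probability $(1-p)^{i-1}$. Its weight is then $1/i$ if it is a success, and at most
$1/(i+1)$ otherwise. Hence
\[
w_1(0)<w_1(1)=\sum_{i\ge1}\frac{(1-p)^{i-1}}{i}=\frac{\log(1/p)}{1-p}.
\]
The expected sample mean is $p\,w_1(1)$, which exceeds $p$.
\end{example}

\subsection{Positive or negative bias from a monotone weight function}

The following condition makes $w_k$ monotone in general.

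\begin{definition}[\citealp{shin2019a}]\label{def:mono}
A strategy is \emph{monotonically increasing (decreasing)} if, for all $i$ and $k$, the ratio
$\one(\kappa=k)/N_k(\Tau)$ is an increasing (decreasing) function of $X^*_{i,k}$ when the rest
of $\D^*_\infty$ is held fixed. In the same coordinatewise sense,
\begin{itemize}
\item sampling is \emph{optimistic} if $N_k(t)$ increases with $X^*_{i,k}$ for every $t$;
\item stopping is \emph{optimistic} if $\Tau$ decreases with $X^*_{i,k}$;
\item choosing is \emph{optimistic} if $\one(\kappa=k)$ increases with $X^*_{i,k}$.
\end{itemize}
A rule is \emph{nonadaptive} if its outcome does not depend on the table entries.
\end{definition}

\begin{fact}\label{fact:opt}
Suppose one rule is optimistic and the other two are nonadaptive. The strategy is monotonically
decreasing if the optimistic rule is the sampling rule, and monotonically increasing if it is
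the stopping or the choosing rule.
\end{fact}

Indeed, in the first case the numerator of $\one(\kappa=k)/N_k(\Tau)$ is fixed and the
denominator increases. In the second, the same sequence of pulls is cut off earlier, so the
denominator decreases. In the third, the denominator is fixed and the numerator increases.

We now state the main theorem.

\begin{theorem}\label{thm:main}
Let every arm have a finite mean, and let $N_k(\Tau)\ge1$ for each $k$ with
$\Pp(\kappa=k)>0$. If the strategy is monotonically increasing, then for each such $k$,
\begin{equation}\label{eq:pos}
\E\bigl[\hat\mu_\kappa(\Tau)\mid\kappa=k\bigr]\ge\mu_k,
\qquad\text{and}\qquad
\E\bigl[\hat\mu_\kappa(\Tau)-\mu_\kappa\bigr]\ge0 .
\end{equation}
If it is monotonically decreasing, then for each such $k$,
\begin{equation}\label{eq:neg}
\E\bigl[\hat\mu_\kappa(\Tau)\mid\kappa=k\bigr]\le\mu_k,
\qquad\text{and}\qquad
\E\bigl[\hat\mu_\kappa(\Tau)-\mu_\kappa\bigr]\le0 .
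\end{equation}
These expectations always exist, in $(-\infty,\infty]$ for \eqref{eq:pos} and in
$[-\infty,\infty)$ for \eqref{eq:neg}. They are finite if $\E N_k(\Tau)<\infty$ for each such
$k$, or if the arms are bounded.
\end{theorem}

Together with Fact~\ref{fact:opt}, this contains all of Theorem~7 of \citet{shin2019a}. The
proof is in Appendix~\ref{app:main}.

\begin{remark}\label{rem:moment}
The expectations are also finite if every arm has a moment of some order $p>1$. This covers
Remark~1 of \citet{shin2019a}, which asks for $p>2$. With first moments alone, the bias can be
infinite (Section~\ref{sec:infinite}).
\end{remark}

The weight function describes more than the mean. Let $\hat P_k$ be the empirical distribution
of the rewards collected from arm $k$, taken to be $P_k$ if there are infinitely many. Put
$Q_k(B):=\E[\hat P_k(B)\mid\kappa=k]$ for Borel sets $B$.

\begin{corollary}\label{cor:lr}
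In the setting of Theorem~\ref{thm:main}, for each $k$ with $\Pp(\kappa=k)>0$,
\[
\frac{\mathrm{d}Q_k}{\mathrm{d}P_k}(x)
=\frac{w_k(x)+\Pp\bigl(\kappa=k,\ N_k(\Tau)=\infty\bigr)}{\Pp(\kappa=k)} .
\]
This density is increasing (decreasing) for a monotonically increasing (decreasing) strategy.
In either case, $\E[\hat\mu_\kappa(\Tau)\mid\kappa=k]=\mu_k$ if and only if $Q_k=P_k$.
\end{corollary}

The remark and the corollary are proved in Appendix~\ref{app:rest}. None of the proofs uses
the particular form of the event $\{\kappa=k\}$. The statements conditional on it therefore
hold for any event $C$ of positive probability such that $\one(C)/N_k(\Tau)$ is monotone in
the entries of arm $k$. Since a monotone density implies stochastic ordering, this recovers
the ordering of \citet{shin2020}.

\section{Exact calculations}\label{sec:calc}

Both examples below evaluate the bias through the identity \eqref{eq:bias} of the Appendix.

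\subsection{Negative bias from greedy sampling}

Take two standard normal arms with distribution function $\Phi$. Pull each once, pull the
apparently better one again, stop, and report arm~1. The first entry of arm~1 has weight $1/2$
if it beats $X^*_{1,2}$, and weight $1$ otherwise. The second entry is read with probability
$1/2$ and then has weight $1/2$. Therefore
\[
w_1(x)=\frac54-\frac{\Phi(x)}2,
\qquad
\E\,\hat\mu_1(3)=-\frac12\int x\,\Phi(x)\dd\Phi(x)=-\frac1{4\sqrt\pi}.
\]

\subsection{Infinite positive bias from optimistic stopping}\label{sec:infinite}

Stopped means can have infinite expectation when the rewards are not in $L\log L$
\citep{mccabe1970,davis1971}. The weight function shows this directly. Take one arm on
$[0,\infty)$ with $\mu_1<\infty$ and $\int_1^\infty x\log x\dd P_1=\infty$, and always report
it. Fix $b>\mu_1$ and use the optimistic rule $\Tau=\inf\{t:Y_t\ge bt\}$. Then
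\[
q:=\Pp(\Tau=\infty)\ge1-\sum_{t\ge1}P_1\bigl([bt,\infty)\bigr)\ge1-\mu_1/b>0 .
\]
For $x\ge bi$ we have $\E H_{i,1}(x)=\Pp(\Tau\ge i)/i\ge q/i$. Hence $w_1(x)\ge q\log(x/b)$
for $x\ge b$, and the bias is $+\infty$.

\section{Summary}\label{sec:summary}

Sampling, stopping and choosing affect the bias of an arm only through its weight function. A
monotone strategy has a monotone weight function, and the sign theorem of \citet{shin2019a}
follows by comparing this function with a constant. Checking that a given algorithm, such as
lil'UCB, satisfies Definition~\ref{def:mono} is a separate task that we have not revisited.
Two directions seem natural: (a) computing $w_k$ for standard algorithms, which would give the
size of the bias, and (b) finding non-monotone strategies whose weight function still crosses
a constant level at $\mu_k$, which is all that the last step of the proof requires.

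\begin{thebibliography}{99}

\bibitem[Bowden and Trippa(2017)]{bowden2017}
J.~Bowden and L.~Trippa.
Unbiased estimation for response adaptive clinical trials.
\emph{Statistical Methods in Medical Research}, 26(5):2376--2388, 2017.

\bibitem[Davis(1971)]{davis1971}
B.~Davis.
Stopping rules for $S_n/n$, and the class $L\log L$.
\emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 17:147--150, 1971.

\bibitem[Doob(1953)]{doob1953}
J.~L. Doob.
\emph{Stochastic Processes}. Wiley, 1953.

\bibitem[Hardy et~al.(1952)]{hardy1952}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya.
\emph{Inequalities}. Cambridge University Press, second edition, 1952.

\bibitem[Lattimore and Szepesv\'ari(2020)]{lattimore2020}
T.~Lattimore and C.~Szepesv\'ari.
\emph{Bandit Algorithms}. Cambridge University Press, 2020.

\bibitem[McCabe and Shepp(1970)]{mccabe1970}
B.~J. McCabe and L.~A. Shepp.
On the supremum of $S_n/n$.
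\emph{Annals of Mathematical Statistics}, 41(6):2166--2168, 1970.

\bibitem[Nie et~al.(2018)]{nie2018}
X.~Nie, X.~Tian, J.~Taylor, and J.~Zou.
Why adaptively collected data have negative bias and how to correct for it.
In \emph{AISTATS}, pages 1261--1269, 2018.

\bibitem[Robbins(1952)]{robbins1952}
H.~Robbins.
Some aspects of the sequential design of experiments.
\emph{Bulletin of the American Mathematical Society}, 58(5):527--535, 1952.

\bibitem[Robbins(1970)]{robbins1970}
H.~Robbins.
Optimal stopping.
\emph{American Mathematical Monthly}, 77(4):333--343, 1970.

\bibitem[Shin et~al.(2019a)]{shin2019a}
J.~Shin, A.~Ramdas, and A.~Rinaldo.
Are sample means in multi-armed bandits positively or negatively biased?
In \emph{NeurIPS}, 2019a. arXiv:1905.11397.

\bibitem[Shin et~al.(2019b)]{shin2019b}
J.~Shin, A.~Ramdas, and A.~Rinaldo.
On the bias, risk and consistency of sample means in multi-armed bandits.
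arXiv:1902.00746, 2019b.

\bibitem[Shin et~al.(2020)]{shin2020}
J.~Shin, A.~Ramdas, and A.~Rinaldo.
On conditional versus marginal bias in multi-armed bandits.
In \emph{ICML}, PMLR 119:8852--8861, 2020. arXiv:2002.08422.

\bibitem[Starr and Woodroofe(1968)]{starr1968}
N.~Starr and M.~B. Woodroofe.
Remarks on a stopping time.
\emph{Proceedings of the National Academy of Sciences}, 61(4):1215, 1968.

\bibitem[Wang et~al.(2026)]{wang2026}
L.~Wang, Y.~Chen, and J.~Lu.
Sharp characterization of bias in post-bandit inference.
arXiv:2608.01069, 2026.

\bibitem[Xu et~al.(2013)]{xu2013}
M.~Xu, T.~Qin, and T.-Y. Liu.
Estimation bias in multi-armed bandit algorithms for search advertising.
In \emph{NIPS}, pages 2400--2408, 2013.

\end{thebibliography}

\appendix
\section{Proofs}

Fix $k$ with $\Pp(\kappa=k)>0$ and drop it from the notation. Thus $X_i=X^*_{i,k}$,
$N=N_k(\Tau)$, $\hat\mu=\hat\mu_k(\Tau)$, and
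\[
H_i=\one(i\le N)\,\frac{\one(\kappa=k)}{N},\qquad w(x)=\sum_{i\ge1}\E H_i(x).
\]
We write $y^+=\max(y,0)$ and $y^-=\max(-y,0)$.

\subsection{Proof of Theorem~\ref{thm:main} (the sign of the bias)}\label{app:main}

\begin{proof}
Assume that the strategy is monotonically increasing. The decreasing case follows by negating
all rewards.

\emph{Step 1: $w$ is increasing.}
Two runs that differ only in the entry $X_i$ coincide until that entry is read, and the
decision to read it is made beforehand. So $\one(i\le N)$ does not depend on $X_i$. The other
factor of $H_i$ increases with $X_i$ by hypothesis. Hence each $H_i(x)$ is increasing in $x$,
and so is $w(x)$.

\emph{Step 2: $w$ is a density.}
The entry $X_i$ has law $P$ and is independent of the rest of $\D^*_\infty$. By Tonelli's
theorem, for every measurable $f\ge0$,
\begin{equation}\label{eq:tonelli}
\E\sum_{i}H_i\,f(X_i)=\sum_i\int f(x)\,\E H_i(x)\dd P(x)=\int f\,w\dd P .
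\end{equation}
Taking $f=1$ gives $\int w\dd P\le1$.

\emph{Step 3: compare $w$ with a constant.}
Since $\mu$ is the mean of $P$, both $(-\infty,\mu]$ and $[\mu,\infty)$ have positive mass.
Let $c=\sup\{w(x):x\in\X,\ x\le\mu\}$, which is just $w(\mu)$ if $\mu\in\X$. Then $w\le c$ on
the first half-line and $w\ge c$ on the second. Also $c<\infty$, because
$c\,P([\mu,\infty))\le\int w\dd P\le1$. Therefore
\[
\int(x-\mu)^-\,w\dd P\;\le\;c\int(x-\mu)^-\dd P\;=\;c\int(x-\mu)^+\dd P
\;\le\;\int(x-\mu)^+\,w\dd P .
\]
The left side is finite, so we may subtract it from the right side. By \eqref{eq:error} and
by \eqref{eq:tonelli} with $f(x)=(x-\mu)^\pm$, the error $\one(\kappa=k)(\hat\mu-\mu)$ has an
integrable negative part and
\begin{equation}\label{eq:bias}
\E\bigl[\one(\kappa=k)(\hat\mu-\mu)\bigr]=\int(x-\mu)\,w(x)\dd P(x)\;\ge\;0 .
\end{equation}
Dividing by $\Pp(\kappa=k)$ gives the first inequality in \eqref{eq:pos}, and summing over $k$
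gives the second.

Finally, the integral in \eqref{eq:bias} is finite for a bounded arm because
$\int w\dd P\le1$. It is finite when $\E N<\infty$ because $H_i(x)\le\one(i\le N)$ gives
$w\le\E N$.
\end{proof}

\subsection{Proofs of Corollary~\ref{cor:lr} (the likelihood ratio order) and
Remark~\ref{rem:moment} (finiteness)}\label{app:rest}

\begin{proof}[Proof of Corollary~\ref{cor:lr}]
For a Borel set $B$,
\[
\one(\kappa=k)\,\hat P(B)=\sum_iH_i\,\one(X_i\in B)+\one(\kappa=k,\ N=\infty)\,P(B).
\]
Taking expectations and using \eqref{eq:tonelli} gives the density, which is monotone by
Step~1. For the last claim, we may again assume that the strategy is increasing. The integral
in \eqref{eq:bias} equals $\int(x-\mu)(w(x)-c)\dd P$, whose integrand is nonnegative. If it
vanishes, then $w=c$ almost everywhere outside $\{\mu\}$, and also $w(\mu)=c$ if $\mu\in\X$.
The density is then constant, so $Q=P$. Conversely, if $Q=P$, then $w$ is almost everywhere
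constant and the integral vanishes.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:moment}]
The averages $M_n=n^{-1}\sum_{i\le n}(X_i-\mu)$ form a reverse martingale. For $p>1$, Doob's
maximal inequality \citep{doob1953} states that
$\|\sup_n|M_n|\|_p\le\frac{p}{p-1}\|M_1\|_p$. Since $|\hat\mu-\mu|\le\sup_n|M_n|$, the error is
integrable whenever $P$ has a finite $p$-th moment.
\end{proof}

\end{document}
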